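# Twisted loop transgression: an optimal formula and its extension to tori of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noohi and Young constructed reflection-twisted loop transgression for finite $\mathbb Z_2$-graded groupoids, by a formula with up to $2^{n+1}-1$ terms in degree $n$. We give a formula with $n+1$ terms and prove that none is shorter. It is the simplest case of a closed formula for transgression along the $r$-torus, which holds for all groupoids and coefficient modules and is equivariant for all translations and isogenies of the torus. We prove uniqueness up to homotopy, length bounds of sharp order, and compatibility with finite coverings. Already for $r=1$, the new map detects classes that both Noohi–Young maps kill.

## 1. Introduction

### 1.1. Known results

Willerton [W] gave an explicit transgression $\tau$ from cochains on a finite groupoid to cochains on its loop groupoid. The main theorem of Noohi and Young [NY] extends it to an essentially finite groupoid with a grading $\pi:\mathcal G\to\{\pm1\}$. It gives explicit cochain maps
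$$\tau_\pi:C^{n+1}(\mathcal G;M_\pi)\to C^n(\Lambda_\pi\mathcal G;M_\pi),\qquad \tau_\pi^{\rm ref}:C^{n+1}(\mathcal G;M_\pi)\to C^n(\Lambda_\pi^{\rm ref}\mathcal G;M).$$
Here $M$ is an abelian group and $M_\pi$ is its sign twist. Both loop groupoids have the even loops $\gamma$ as objects. An arrow $h$ sends $\gamma$ to $h\gamma h^{-1}$ in the first and to $h\gamma^{\pi(h)}h^{-1}$ in the second. A variant $\tilde\tau_\pi^{\rm ref}$ interchanges $M$ and $M_\pi$. On a string of $n$ odd arrows, the reflection-twisted formulas have $\sum_{k\ge1}\binom{n+1}{k}=2^{n+1}-1$ terms.

There are three related developments.

- Sati and Schreiber [SS] show that oriented transgression descends to the quotient by loop rotation.
- Huan and Young [HY] combine rotation and reflection for 3-cocycles. They report that the combinatorics prevented them from checking that their power operations are compatible with transgressed twists.
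- Müller and Woike [MW] and Young [Y] transgress along a fixed oriented, respectively unoriented, manifold.

On cohomology, integration along the fibres of a torus bundle is classical. As in [NY], the problem here is to find explicit cochain maps. To my knowledge, the formulas (1) and (5) below, and the optimality of (1), are new.

### 1.2. The optimal formula

Coefficients are written additively. A module $A$ over a groupoid $\mathcal G$ is a functor to abelian groups. A normalized $m$-cochain assigns $\lambda(s_0,\dots,s_m)\in A_x$ to arrows $s_k$ with common target $x$. It is equivariant for left composition and vanishes when two consecutive entries agree. The differential is the alternating sum of omissions, and
$$\lambda[h_1|\cdots|h_m]=\lambda(1,h_1,h_1h_2,\dots,h_1\cdots h_m).$$
A cochain map $\mathsf T$ of degree $-r$ satisfies $\mathsf Td=(-1)^rd\mathsf T$.

**Theorem A.** *Let $\mathcal G$ be any graded groupoid. For a simplex $\sigma=(\gamma_0\xleftarrow{h_1}\cdots\xleftarrow{h_n}\gamma_n)$ of $\Lambda^{\rm ref}_\pi\mathcal G$, put $h_j'=h_j$ if $h_j$ is even and $h_j'=\gamma_{j-1}h_j$ if $h_j$ is odd. Then*
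$$\mathsf T\lambda(\sigma)=\sum_{i=0}^n(-1)^i\,\pi(h_1\cdots h_i)\,\lambda[h_1'|\cdots|h_i'|\gamma_i|h_{i+1}|\cdots|h_n]\tag{1}$$
*defines cochain maps from $M_\pi$ to $M$ coefficients and from $M$ to $M_\pi$ coefficients. On essentially finite groupoids they are naturally homotopic to $\tau^{\rm ref}_\pi$ and $\tilde\tau^{\rm ref}_\pi$.*

*The length $n+1$ is optimal. Consider any rule expressing the transgression as an integer combination of values of $\lambda$ on words in the $h_j^{\pm1},\gamma_j^{\pm1}$, the combination depending only on the degrees $\pi(h_j)$. Suppose it equals $\lambda[\gamma_0]$ for $n=0$ and is a cochain map for all finite graded groupoids, with $M=U(1)$. Then it has at least $n+1$ terms for every $n$ and every pattern of degrees.*

### 1.3. All ranks, translations and isogenies

Fix $r\ge1$ and put $L=\mathbb Z^r$. An *$n$-shape* $\xi$ consists of nonsingular integer $r\times r$ matrices $a_{ij}$ and vectors $c_{ijk}\in L$, with weakly increasing indices in $\{0,\dots,n\}$, such that
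$$a_{jk}a_{ij}=a_{ik},\qquad c_{ijl}+c_{jkl}=a_{kl}c_{ijk}+c_{ikl},\qquad a_{ii}=1,\quad c_{iij}=c_{ijj}=0.\tag{2}$$
Define a simplicial set $\mathcal T_r\mathcal G$ as follows. An $n$-simplex $\sigma$ consists of an $n$-shape, objects $x_i$, homomorphisms $\gamma_i:L\to\operatorname{Aut}(x_i)$, and arrows $\omega_{ij}:x_j\to x_i$, such that
$$\gamma_i(v)\omega_{ij}=\omega_{ij}\gamma_j(a_{ij}v),\qquad \omega_{ij}\omega_{jk}=\omega_{ik}\gamma_k(c_{ijk}),\qquad\omega_{ii}=1.\tag{3}$$

The simplices with all $a_{ij}\in GL_r(\mathbb Z)$ form the nerve $\mathcal T_r^\times\mathcal G$ of the quotient of $\operatorname{Fun}(BL,\mathcal G)$ by the full automorphism 2-group of $BL$. That 2-group has homotopy type $T^r\rtimes GL_r(\mathbb Z)$, which is $O(2)$ for $r=1$. The vectors $c$ record translations. The remaining matrices record isogenies, such as the Adams operations $\gamma\mapsto\gamma^a$.

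The two loop groupoids of [NY] are the parts of $\mathcal T_1\mathcal G$ with even loops, $c=0$, and $a_{ij}=1$ or $a_{ij}=\pi(\omega_{ij})$, respectively.

Let $A^\sharp_{(x,\gamma)}$ be the $\gamma(L)$-coinvariants of $A_x$. An edge acts from vertex $1$ to vertex $0$ by
$$m\longmapsto\operatorname{sgn}(\det a_{01})\sum_{v\in L/a_{01}L}\omega_{01}\gamma_1(v)m.$$
By (3), this is well defined and compatible with composition along 2-simplices. If the $\gamma_i$ act trivially, it is $\det(a_{01})\,\omega_{01}$. Cochains on $\mathcal T_r\mathcal G$ take values in $A^\sharp$ at vertex $0$.

On $X_n=\mathbb R^r\times\Delta^n$, with coordinates $(u,t_0,\dots,t_n)$, define
$$u^{(i)}=a_{0i}u-\sum_{j\ge i}t_j\,a_{ij}^{-1}c_{0ij}.\tag{4}$$
The hyperplanes on which a coordinate of some $u^{(i)}$ is an integer cut $X_n$ into polytopes. Call these polytopes and all their faces *cells*. The lattice $L$ permutes them by translation.

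A *flag* is a chain of cells $F_0\supsetneq\dots\supsetneq F_{n+r}$. Its sign is the orientation of the simplex spanned by their barycentres, in this order. For a cell $F$, choose a point in its relative interior, let $i$ be least with $t_i>0$, and put
$$s(F)=\omega_{0i}\,\gamma_i(\lfloor u^{(i)}\rfloor),$$
where the floor is taken coordinatewise.

**Theorem B.** *For every groupoid $\mathcal G$ and module $A$, the finite sum*
$$\mathsf T\lambda(\sigma)=\sum_{\text{flags }F\bmod L}\operatorname{sgn}(F)\,\lambda\big(s(F_0),\dots,s(F_{n+r})\big)\tag{5}$$
*defines a natural cochain map $C^{n+r}(\mathcal G;A)\to C^n(\mathcal T_r\mathcal G;A^\sharp)$ of normalized complexes. Every formula, in the sense of §2, gives a naturally homotopic map. For $r=1$, the map (5) restricts exactly to $\tau$, $\tau_\pi$ and (1).*

For a subgroup $\Gamma\subset GL_r(\mathbb Z)$, let $B\Gamma$ consist of the shapes with $a_{ij}\in\Gamma$ and $c=0$. Write $\|a\|$ for the largest absolute value of an entry of $a$.

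**Theorem C.**

1. *Every formula has at least $\binom{n+r}{r}$ terms at every $n$-shape.*
2. *If $\Gamma$ is finite, (5) has at most $C_\Gamma\binom{n+r}{r}$ nondegenerate terms on $B\Gamma$.*
3. *Every formula on $B\Gamma$ has at least $\log_3\|a\|-C$ terms at the edge $a$, where $C$ depends only on the formula. Some formula has $O(\log(2+\|a\|))$ terms at every edge.*

*In particular, $\Gamma$ admits a formula of bounded length in each degree if and only if it is finite. The optimal length then has order $n^r$.*

Section 6 gives three consequences: $\mathsf T$ is a strictly finer cohomological invariant, it is compatible with coverings and wreath products, and it extends to topological groupoids.

The uniqueness proof uses acyclic models [EM]. The slicing argument for C(1) is related to the Cayley trick for triangulations of products [OS]. Estimates related to C(3), for the $\ell^1$-norm of fillings rather than the number of terms, appear in [BF, BH].

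## 2. Formulas and their uniqueness

For a set $S$, let $C_*(S)$ be the chain complex of tuples in $S$, modulo tuples with two equal consecutive entries. If $L$ acts freely on $S\ne\varnothing$, this is a free resolution of $\mathbb Z$. The coinvariants $C_*(S)_L$ therefore have homology $\bigwedge^*L$, which vanishes above degree $r$. For $L'\subset L$ of finite index, let $\operatorname{tr}:C_*(S)_L\to C_*(S)_{L'}$ be the sum of translates over $L/L'$.

For an $n$-shape $\xi$, put
$$S(\xi)=L\times\{0,\dots,n\},\qquad v\cdot(w,i)=(w+a_{0i}v,i),\qquad K(\xi)=C_*(S(\xi))_L.$$
We keep the original vertex labels on faces. For $j\ge1$, let $\delta^j:K(d_j\xi)\to K(\xi)$ be induced by inclusion. The map
$$\theta:S(d_0\xi)\to S(\xi),\qquad\theta(w,i)=(w+c_{01i},i),$$
intertwines the action of $a_{01}v$ with that of $v$. Using the transfer to $a_{01}L$, put
$$\delta^0=\operatorname{sgn}(\det a_{01})\,\theta_*\operatorname{tr}.$$

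These maps satisfy the coface identities. Only $\delta^0\delta^0=\delta^1\delta^0$ needs checking. Apart from the common sign $\operatorname{sgn}\det a_{02}$, its left side sums, over $v\in L/a_{01}L$ and $v'\in L/a_{12}L$, the maps that add to $(w,i)$ the vector
$$a_{2i}v'+c_{12i}+a_{1i}v+c_{01i}=a_{2i}(v'+a_{12}v+c_{012})+c_{02i}.$$
The vector in parentheses runs through $L/a_{02}L$, which gives the right side.

For a family of chains $z(\xi)\in K(\xi)$, set
$$Dz(\xi)=\sum_j(-1)^j\delta^jz(d_j\xi),$$
with $Dz=0$ on vertices. Then $D^2=0$ and $D\partial=\partial D$. For the unique 0-shape, $K$ is the normalized bar complex of $L$. It contains the fundamental cycle
$$\zeta=\sum_{\rho\in\Sigma_r}\operatorname{sgn}(\rho)[e_{\rho(1)}|\cdots|e_{\rho(r)}].$$

**Definition.** A *formula* on a simplicial set of shapes is a family $z(\xi)\in K(\xi)_{\dim\xi+r}$ such that $\partial z=(-1)^rDz$ and whose value on the 0-shape is homologous to $\zeta$. Its *terms* at $\xi$ are the $L$-orbits of nondegenerate tuples with nonzero coefficient in $z(\xi)$.

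For a simplex $\sigma$ of shape $\xi$, substitute the arrow $\omega_{0i}\gamma_i(w)$ for $(w,i)$ and apply $\lambda$. This defines a pairing $\langle\lambda,y\rangle_\sigma\in A^\sharp_{(x_0,\gamma_0)}$ for $y\in K(\xi)$. Put $\mathsf T_z\lambda(\sigma)=\langle\lambda,z(\xi)\rangle_\sigma$.

By (3), the substitution turns $\theta$ into left multiplication by $\omega_{01}$. Thus $\delta^0$ corresponds to the edge action on $A^\sharp$, and for any family $z$,
$$\mathsf T_zd=\mathsf T_{\partial z},\qquad d\,\mathsf T_z=\mathsf T_{Dz}.\tag{6}$$
So a formula defines a natural cochain map. General formulas and homotopies may take values in unnormalized cochains, which does not affect cohomology.

**Lemma 1.** *Over any simplicial set, suppose given complexes $K(\xi)$ with no homology above degree $r$, and chain maps $\delta^j$ satisfying the coface identities. Call a family $z(\xi)\in K(\xi)_{\dim\xi+r}$ closed if $\partial z=\varepsilon Dz$, where $\varepsilon=(-1)^r$.*

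*(a) If closed families $z,z'$ are homologous at each vertex, then $z-z'=\partial w+\varepsilon Dw$ for some family $w$.*

*(b) A closed family defined in dimensions at most one extends to all dimensions.*

*Proof.* (a) Choose $w$ on vertices and induct on dimension. On an $n$-simplex with $n\ge1$,
$$\partial(z-z'-\varepsilon Dw)=\varepsilon D(z-z'-\partial w)=D^2w=0.$$
The cycle $z-z'-\varepsilon Dw$ has degree $n+r>r$. Choose $w$ to bound it.

(b) On an $n$-simplex with $n\ge2$, the chain $\varepsilon Dz$ is a cycle of degree $n+r-1>r$. Choose $z$ to bound it. ∎

By (6), any two formulas therefore give naturally homotopic maps.

## 3. The closed formula

An *arrangement* on $X_n$ is a locally finite, $L$-invariant family of affine hyperplanes with bounded cells. Let $S$ be an $L$-set. An equivariant map $\Phi:X_n\to S$ is *constructible* if it is constant on the relative interior of each cell of some arrangement. Writing $\Phi(F)$ for these values, define
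$$[\Phi]=\sum_{\text{flags }F\bmod L}\operatorname{sgn}(F)\,(\Phi(F_0),\dots,\Phi(F_{n+r}))\in C_{n+r}(S)_L.$$

**Lemma 2.**

*(a) The chain $[\Phi]$ is independent of the arrangement.*

*(b) We have $\partial[\Phi]=(-1)^r\sum_j(-1)^j[\Phi|_{t_j=0}]$, interpreted as zero for $n=0$.*

*(c) Let $f(u,t)=(au+\ell(t),t)$, with $a$ a nonsingular integer matrix and $\ell$ affine. Then $[\Phi\circ f]=\operatorname{sgn}(\det a)\operatorname{tr}[\Phi]$ in $C_*(S)_{aL}$.*

*(d) If $\Phi$ is pulled back from a constructible map on $X_{n-1}$ along a simplicial degeneracy, then $[\Phi]=0$.*

*Proof.* (a) Two arrangements have a common refinement, so it suffices to compare a coarse arrangement with a finer one.

For an oriented coarse cell $E$, let $b(E)$ be the signed sum of its maximal descending chains of faces. Let $b'(E)$ be the sum of the corresponding chains for the fine cells of dimension $\dim E$ in $E$, oriented compatibly. Both are subdivision operators, so both commute with boundaries. Let $\kappa$ send a fine cell to the smallest coarse cell containing it.

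We claim that $\kappa_*b'(E)=b(E)$ in $C_*(\{\text{coarse cells}\})$. This is clear for a vertex. For larger cells, induction shows that the two sides have the same boundary. Both are combinations of tuples beginning with $E$. In the normalized complex, such a chain of positive degree is recovered from its boundary by prepending $E$ to every tuple. This proves the claim. Now apply $\Phi$ and sum over top-dimensional cells modulo $L$.

(b) The signed sum of flags is the fundamental chain of the barycentric subdivision, modulo $L$. Its boundary is the corresponding chain for $\partial X_n$. The stated signs are the boundary orientations.

(c) Pull back the arrangement along $f$. Then $f$ identifies $L$-orbits of flags with $aL$-orbits of flags, and multiplies their signs by $\operatorname{sgn}\det a$.

(d) Pull back the arrangement. Passing to the smallest cell containing the image sends a flag to a weakly decreasing sequence of $n+r+1$ cells of $X_{n-1}$. Since $\dim X_{n-1}=n+r-1$, two consecutive cells coincide. Every term is therefore degenerate. ∎

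**Proof of Theorem B, except for its last sentence.** Define
$$\Phi_\xi:X_n\to S(\xi),\qquad\Phi_\xi(u,t)=(\lfloor u^{(i)}\rfloor,i),\quad i=\min\{j:t_j>0\}.$$
This map is equivariant and constructible; the cells are bounded because $u^{(0)}=u$. Put $z(\xi)=[\Phi_\xi]$, so that $\mathsf T_z$ is (5). We show that $z$ is a formula.

For $n=0$, a flag of the unit cube successively fixes each coordinate to $0$ or $1$. Fixing a coordinate to $0$ leaves the floor unchanged and gives a degenerate term. The remaining $r!$ flags give $\zeta$.

For $j\ge1$, the restriction of $\Phi_\xi$ to $t_j=0$ is $\Phi_{d_j\xi}$. On the face $t_0=0$, put $f(u,t)=(u^{(1)},t)$. If $i\ge1$ is least with $t_i>0$, the coordinate (4) of $f(u,t)$ for the shape $d_0\xi$ is
$$a_{1i}u^{(1)}-\sum_{j\ge i}t_ja_{ij}^{-1}c_{1ij}
=a_{0i}u-\sum_{j\ge i}t_ja_{ij}^{-1}(c_{01j}+c_{1ij})
=u^{(i)}-c_{01i}.$$
Here we used $a_{1i}a_{1j}^{-1}=a_{ij}^{-1}$, the identity $c_{01j}+c_{1ij}=a_{ij}c_{01i}+c_{0ij}$, and $\sum_{j\ge i}t_j=1$. Since $c_{01i}$ is integral,
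$$\Phi_\xi|_{t_0=0}=\theta\circ\Phi_{d_0\xi}\circ f.$$
By Lemma 2(c), the flag sum of this restriction is $\delta^0z(d_0\xi)$. Lemma 2(b) now gives $\partial z=(-1)^rDz$.

If $\sigma$ is degenerate, the arrow-valued map $(u,t)\mapsto\omega_{0i}\gamma_i(\lfloor u^{(i)}\rfloor)$ factors through the corresponding degeneracy. By Lemma 2(d), $\mathsf T\lambda$ is normalized. Uniqueness is Lemma 1(a). ∎

## 4. Short formulas

Suppose $c=0$. Choose an arrangement on $\mathbb R^r$ for which all the maps $\lfloor a_{0i}u\rfloor$ are constructible, and use its product with $\Delta^n$.

A flag in the product is a shuffle of flags in the two factors. Removing a nonminimal vertex from a face of $\Delta^n$ does not change $\Phi_\xi$. So the only flag of $\Delta^n$ that contributes is the positively oriented one,
$$\{0,\dots,n\}\supset\{1,\dots,n\}\supset\dots\supset\{n\}.$$
Consequently
$$z(\xi)=\sum_{F\bmod L}\ \sum_{(p,q)}\operatorname{sgn}(F)\operatorname{sgn}(p,q)\,
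\Big(\big(\lfloor a_{0q_k}F_{p_k}\rfloor,\,q_k\big)\Big)_{k=0}^{n+r}.\tag{7}$$
Here $F$ runs over flags in $\mathbb R^r$, and floors are evaluated on relative interiors. The sequence $(p_k,q_k)$ runs over the $\binom{n+r}r$ monotone lattice paths from $(0,0)$ to $(r,n)$. Its sign is the shuffle sign, positive when all $p$-steps come first.

**Proof of C(2).** If $\Gamma$ is finite, one arrangement works for all $a\in\Gamma$. Take $C_\Gamma$ to be its number of flags modulo $L$, and apply (7). ∎

**Derivation of (1).** Let $r=1$, $c=0$ and $\epsilon_j=a_{0j}\in\{\pm1\}$. Write $\gamma_j$ for $\gamma_j(1)$, and put $h_j=\omega_{j-1,j}$ and $\nu_j=(1-\epsilon_j)/2$.

There are two flags modulo $L$. They are $[0,1]\supset\{e\}$, with sign $+$ for $e=1$ and $-$ for $e=0$. The arrow $\omega_{0j}\gamma_j^{\lfloor\epsilon_ju\rfloor}$ equals $\gamma_0^{\nu_j}\omega_{0j}$ for $0<u<1$, and equals $\gamma_0^e\omega_{0j}$ at $u=e$.

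The path whose $p$-step occurs at $q=i$ has sign $(-1)^i$ and gives the tuple
$$\big(\gamma_0^{\nu_0}\omega_{00},\dots,\gamma_0^{\nu_i}\omega_{0i},\ \gamma_0^e\omega_{0i},\dots,\gamma_0^e\omega_{0n}\big).$$
This is degenerate unless $e=1-\nu_i$, and that flag has sign $\epsilon_i$.

We have $e-\nu_i=\epsilon_i$. Also, $\nu_j-\nu_{j-1}$ equals $\epsilon_{j-1}$ when $a_{j-1,j}=-1$, and is zero otherwise. Since $\gamma_0^{\epsilon_j}\omega_{0j}=\omega_{0j}\gamma_j$, the successive quotients of the tuple are
$$h_1',\dots,h_i',\gamma_i,h_{i+1},\dots,h_n,$$
where $h_j'=\gamma_{j-1}h_j$ if $a_{j-1,j}=-1$, and $h_j'=h_j$ otherwise.

Taking $a_{ij}=\pi(\omega_{ij})$ gives (1). Taking $a_{ij}=1$ gives the formulas for $\tau$ and $\tau_\pi$ in [W, NY]. This completes the proof of Theorem B. ∎

For an Adams edge $\gamma_0\omega=\omega\gamma_1^a$ with $a>0$, (7) similarly gives
$$\mathsf T\lambda=\lambda[\gamma_0|\omega]-\sum_{k=0}^{a-1}\lambda[\omega\gamma_1^k|\gamma_1].$$

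## 5. Lower bounds and optimality

**Proof of C(1).** Let $z$ be any formula, and put $Y_n=(\mathbb R^r/L)\times\Delta^n$. Send $(w,i)\in S(\xi)$ to the point $a_{0i}^{-1}w$ over the $i$th vertex of $\Delta^n$, and send tuples to straight simplices. This defines a chain map from $K(\xi)$ to the normalized singular chains of $Y_n$.

The image of $z(\xi)$ represents the relative fundamental class of $Y_n$. For $n=0$, this is the normalization in the definition of a formula. For $n>0$, the image of $\delta^j$ lies over $t_j=0$, so $z(\xi)$ is a relative cycle. Its boundary on the last face, relative to the other faces, is $(-1)^{r+n}z(d_n\xi)$. By induction this agrees in homology with the boundary of the fundamental class on that face. Hence $z(\xi)$ has degree one.

For every smooth function $g$ on $\Delta^n$, it follows that
$$\int_{z(\xi)}g(t)\,du\,dt=\int_{\Delta^n}g(t)\,dt.\tag{8}$$

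Consider one term, with $m_i+1$ vertices over vertex $i$ of $\Delta^n$. If some vertex of $\Delta^n$ is missed, the term contributes zero. Otherwise all $m_i\ge0$ and $\sum m_i=r$.

The slice of this simplex over $t$ is a Minkowski sum $\sum t_iP_i$, where $P_i$ is the convex hull of $m_i+1$ points of $\mathbb R^r$. Its volume is $Q\prod_i t_i^{m_i}/m_i!$. Here $Q$ is the absolute determinant of the $r$ edge vectors issuing from the first vertices of the $P_i$.

Thus each term contributes a constant multiple of a single monomial of degree $r$ to the density in (8). Since $g$ is arbitrary, these contributions sum to $1$ on $\Delta^n$. By homogeneity their sum is the polynomial $(t_0+\dots+t_n)^r$. It contains $\binom{n+r}r$ monomials, so there are at least that many terms. ∎

**Proof of Theorem A.** Section 4 shows that (1) is a cochain map. It remains to show that every rule of the kind described in Theorem A comes from a formula on $B\{\pm1\}$ with no more terms. Then C(1) gives optimality. The maps $\tau^{\rm ref}_\pi$ and $\tilde\tau^{\rm ref}_\pi$ are such rules by [NY, §2.3], so Lemma 1 gives the homotopies.

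Every word from $x_j$ to $x_0$ reduces to $\omega_{0j}\gamma_j^w$, with $w$ determined by the word and the shape. Moving a value of $\lambda$ to the base object $x_0$ introduces only a sign determined by the shape. Hence the rule is $\mathsf T_z$ for a family $z$ with no more terms. We must check that $\partial z+Dz=0$.

Fix an $n$-shape. Let $\mathcal G_N$ have objects $0,\dots,n$, with every set of arrows equal to $\mathbb Z/N$ and composition given by addition. Give arrows $j\to i$ the degree $a_{0i}a_{0j}$. To meet the nontriviality assumption of [NY], add one more object whose arrows to $0$ are odd. Take the simplex with $\omega_{ij}=0$ and $\gamma_i=a_{0i}\in\mathbb Z/N$.

For large $N$, the finitely many terms of $(\partial z+Dz)(\xi)$ give distinct nondegenerate simplices of $\mathcal G_N$. By (6), every $U(1)$-valued cochain vanishes on this chain. All its coefficients are therefore zero. ∎

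**Proof of C(3), lower bound.** Let $z_0$ be the value of a formula on the vertex, and suppose that $z(a)$ has $\ell$ terms. The map $(w,0)\mapsto aw$, $(w,1)\mapsto w$ takes $z(a)$ to a bar chain $y$ of $L$ with at most $\ell$ terms, satisfying
$$\partial y=(-1)^r\big((\det a)z_0-a_*z_0\big).$$

For a tuple $\alpha=(\alpha_1,\dots,\alpha_{r-1})$ of linear forms, the cap product
$$\iota_\alpha[v_1|\cdots|v_m]=\alpha_1(v_1)\cdots\alpha_{r-1}(v_{r-1})\,[v_r|\cdots|v_m]$$
commutes with $\partial$ up to sign. Let $\alpha$ consist of the coordinate forms with the $k$th omitted, and put $\alpha'=\alpha\circ a^{-1}$. Then
$$b:=a_*\iota_\alpha z_0=(\det a)\,\iota_{\alpha'}z_0\pm\partial\iota_{\alpha'}y.$$

The integral 1-chain $b$ has $\ell^1$-norm at most a constant $C_1$ independent of $a$. It lies in the span of the following chains:

- the chains $[w]$, where $w$ ranges over the finite set $W$ of last entries of terms of $z_0$;
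- at most $\ell$ boundaries $\partial[v|v']$, each of $\ell^1$-norm at most $3$.

Choose a rational basis of this span from these chains, and apply Cramer's rule to a nonsingular maximal minor. The denominator is a nonzero integer. Each numerator is bounded by the product of the $\ell^1$-norms of its columns. So the coefficients of $b$ in this basis have absolute value at most $C_13^\ell$.

The map $[v]\mapsto v$ kills boundaries. It sends $\iota_\alpha z_0$ to $\pm e_k$, as one checks on the homologous cycle $\zeta$. It therefore sends $b$ to $\pm ae_k$. This gives
$$\|ae_k\|\le C_13^\ell\sum_{w\in W}\|w\|$$
for each $k$, which proves the bound.

**Upper bound.** In the bar complex, $\partial[v|v']=[v]+[v']-[v+v']$. Any $v\in L$ can be reached from $0$ by $O(\log(2+\|v\|))$ doublings and additions of $\pm e_l$. Therefore $[v]-\sum_lv_l[e_l]$ bounds a chain with that many terms.

Put $P_k=[ae_k]$ and $Q_k=\sum_l(ae_k)_l[e_l]$. Choose such chains $y_k$ with $\partial y_k=P_k-Q_k$. The shuffle product $*$ makes the bar complex of $L$ a strictly anticommutative differential graded algebra [Br, V.5]. Hence
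$$a_*\zeta-(\det a)\zeta=P_1*\dots*P_r-Q_1*\dots*Q_r$$
is the boundary of
$$\sum_k(-1)^{k-1}Q_1*\dots*Q_{k-1}*y_k*P_{k+1}*\dots*P_r,$$
which has $O(\log(2+\|a\|))$ terms.

Place this chain in $L\times\{1\}\subset S(a)$. Combine it, with the appropriate signs, with the prism on $\zeta$ between the equivariant maps $w\mapsto(w,0)$ and $w\mapsto(aw,1)$. The prism has at most $(r+1)!$ terms, and the result has boundary $(-1)^r(\delta^0\zeta-\delta^1\zeta)$. Lemma 1(b) extends these choices to a formula. ∎

## 6. Consequences

### 6.1. A strictly finer invariant

By Theorems A and B, the class of $\mathsf T\lambda$ on $\mathcal T_1\mathcal G$ determines the classes of $\tau_\pi\lambda$ and $\tau^{\rm ref}_\pi\lambda$. The converse fails.

**Proposition 3.** *Let $G=\mathbb Z/5\rtimes\mathbb Z/4$, where the generator of $\mathbb Z/4$ is odd and acts by multiplication by $2$. The 5-primary part of $H^3(G;U(1)_\pi)$ is $\mathbb Z/5$. Both $\tau_\pi$ and $\tau_\pi^{\rm ref}$ vanish on it, whereas $\mathsf T$ is injective on it.*

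*Proof.* Conjugation by the generator acts on $H^3(\mathbb Z/5;U(1))=\mathbb Z/5$ by $2^{\pm2}=-1$. The coefficient twist contributes another $-1$. Since $4$ is prime to $5$, restriction identifies the 5-primary part with all of $H^3(\mathbb Z/5;U(1))$.

The targets of $\tau_\pi$ and $\tau_\pi^{\rm ref}$ are products of second cohomology groups of subgroups of $G$. They have no 5-torsion, by restriction to Sylow subgroups and $H^2(\mathbb Z/5;U(1))=0$.

Let $\gamma$ generate $\mathbb Z/5$. Take the 2-simplex $\sigma$ with $\gamma_i=\gamma$, $\omega_{ij}=1$, $a_{ij}=1$ and $c_{012}=5$. Its faces are degenerate, so normalized coboundaries vanish on it.

Forgetting the index in $(w,i)$ sends the chain $z(\xi)$ of §3 to a bar chain $y$ of $\mathbb Z$. In $\partial z=-Dz$, the faces $\delta^1$ and $\delta^2$ become degenerate, and $\delta^0$ gives $\partial y=[5|1]-[1|5]$. The chain $-\sum_{j=0}^4[1|j|1]$ has the same boundary. Since $H_3(\mathbb Z)=0$, every cocycle satisfies
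$$\mathsf T\lambda(\sigma)=-\sum_{j=0}^4\lambda[\gamma|\gamma^j|\gamma].$$
The standard generator of $H^3(\mathbb Z/5;\mathbb R/\mathbb Z)$ is $\lambda[\gamma^i|\gamma^j|\gamma^k]=\frac i5\lfloor\frac{j+k}5\rfloor$, for $0\le i,j,k<5$. On it, this value is $-1/5$. ∎

### 6.2. Coverings and wreath products

Let $\varphi:\mathcal E\to\mathcal G$ be a finite covering of groupoids. The transfer of $\mu\in C^*(\mathcal E;\varphi^*A)$ is
$$\varphi_!\mu(s_0,\dots,s_m)=\sum_{o\in\varphi^{-1}(x)}\mu(s_0^o,\dots,s_m^o),$$
where $s^o$ is the lift of $s$ with target $o$.

Make the following choices on $\mathcal T_r^\times\mathcal G$. For every vertex $(x,\gamma)$ and every $\gamma(L)$-orbit in $\varphi^{-1}(x)$, choose a base point $o$. Choose also an integer matrix $\beta$ of positive determinant such that $\beta L$ is the stabilizer.

A simplex $\sigma$ and an orbit $O$ at vertex $0$ determine orbits $\omega_{0i}^{-1}O$, with chosen data $o_i,\beta_i$. For each edge and orbit, choose $b_{ij}\in L$ with $\omega_{ij}\gamma_j(b_{ij})o_j=o_i$, taking zero on degenerate edges.

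The lifts of $\gamma_i\circ\beta_i$ and $\omega_{ij}\gamma_j(b_{ij})$ form a simplex $\sigma^O$ of $\mathcal T_r^\times\mathcal E$. Its shape $\xi^O$ is
$$a^O_{ij}=\beta_j^{-1}a_{ij}\beta_i,\qquad c^O_{ijk}=\beta_k^{-1}(c_{ijk}+a_{jk}b_{ij}+b_{jk}-b_{ik}).\tag{9}$$
Indeed, by (3), $a_{ij}$ identifies the stabilizers and the vector in parentheses fixes $o_k$. Relations (2) and (3) follow by substitution. Note that $\det a^O_{ij}=\det a_{ij}$. Geometrically, $\sigma^O$ is a family of covering tori.

**Theorem 4.** *In every rank and degree, the cochain maps sending $\mu$ to*
$$\mathsf T(\varphi_!\mu)\qquad\text{and}\qquad\Big(\sigma\mapsto\sum_O\mathsf T\mu(\sigma^O)\Big)$$
*are homotopic as maps to $C^*(\mathcal T_r^\times\mathcal G;A^\sharp)$. Each summand on the right is projected to the $\gamma_0(L)$-coinvariants.*

*Proof.* The pairs $(\sigma,O)$ form a simplicial set. Put $K'(\sigma,O)=C_*(S(\xi))_{\beta_0L}$, which has no homology above degree $r$. Let $\delta^j$ be inclusion for $j\ge1$. Let $\delta^0$ be $\det a_{01}$ times the map induced by
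$$\theta'(w,i)=(w+c_{01i}+a_{1i}b_{01},i).$$
By (2) and (9), the set maps underlying $\delta^0\delta^0$ and $\delta^1\delta^0$ differ by the action of $\beta_2c^O_{012}\in\beta_2L$. So the coface identities hold on coinvariants.

Let $z$ be the formula of §3, and put $J(w,i)=(b_{0i}+\beta_iw,i)$. Consider the families
$$z'=\operatorname{tr}z(\xi),\qquad z''=J_*z(\xi^O).$$
The first is closed because transfer commutes with the original face maps and its image is invariant under translation by $b_{01}$. The second is closed because
$$b_{0i}+\beta_i(w+c^O_{01i})=(b_{1i}+\beta_iw)+c_{01i}+a_{1i}b_{01},$$
which says that $J\theta=\theta'J$.

At a vertex, both families map to $(\det\beta_0)[\zeta]$ under the injection $H_r(\beta_0L)\to H_r(L)$. Lemma 1(a) therefore provides a homotopy between them.

Evaluate $\mu$ on $K'$ by lifting $\omega_{0i}\gamma_i(w)$ with target $o_0$. Under this substitution, $\theta'$ is left multiplication by the lift of $\omega_{01}\gamma_1(b_{01})$, so (6) holds again.

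The value on $z''$ is $\mathsf T\mu(\sigma^O)$. In the coinvariants, the value on $z'$ is the part of $\mathsf T(\varphi_!\mu)(\sigma)$ indexed by the points of $O$. Summing over $O$ proves the theorem. ∎

For example, let $\mathcal E$ be the action groupoid of $G\wr\Sigma_N$ on $\{1,\dots,N\}$, and let $q:\mathcal E\to BG$ read off the entry at the marked index. The wreath power of a cocycle $\lambda$ is $\varphi_!q^*\lambda$. By Theorem 4, its transgression is cohomologous to
$$\sigma\mapsto\sum_O\mathsf T\lambda(q\sigma^O).$$
For graded $G$, the same holds on the subgroup whose $N$ entries have equal degree, with or without the sign twist. This supplies, at the level of twists, a compatibility of the kind sought in [HY]. We do not construct their $K$-theoretic operations.

### 6.3. Topological groupoids

Let $\mathcal G$ be a topological groupoid with a continuous grading. Let $\mathcal M$ be an abelian sheaf on the site of topological spaces, such as the sheaf of continuous $U(1)$-valued functions.

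The simplices of $\mathcal T_r\mathcal G$ with all $\gamma_i$ even form a simplicial space $\mathcal T_r^{\rm ev}\mathcal G$, with shapes taken discrete. As usual, the cohomology of a simplicial space $Z_\bullet$ is the total cohomology of $\mathcal I^q(Z_p)$, for an injective resolution $\mathcal I^\bullet$ of $\mathcal M$. A twist multiplies the zeroth face by the indicated locally constant integer.

**Corollary 5.** *Formula (5) induces natural maps*
$$H^{n+r}(\mathcal G;\mathcal M_\pi)\to H^n(\mathcal T_r^{\rm ev}\mathcal G;\mathcal M_{\pi\cdot\det}).$$
*For $r=1$, their restrictions to $\Lambda_\pi\mathcal G$ and $\Lambda^{\rm ref}_\pi\mathcal G$ depend only on the graded topological stack presented by $\mathcal G$.*

*Proof.* For a fixed shape, each term of (5) is a locally constant sign times pullback along a continuous map to the nerve of $\mathcal G$. A degenerate tuple gives a map factoring through a degeneracy. So (5) and (6) apply to the normalized complex of sections of each $\mathcal I^q$, naturally in $q$. They give the required map on total complexes.

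A graded Morita equivalence is fully faithful and locally essentially surjective. Both properties pass to each loop groupoid, by transporting loops along arrows. Naturality gives the last assertion. ∎

Noohi and Young announce an extension to topological stacks as work in progress. Corollary 5 provides one for inertia stacks; it does not treat the full free loop stack.
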